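\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Greedy Balanced Allocation under Oblivious Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Prob}{\operatorname{\mathbf{Pr}}}
\newcommand{\Ex}{\operatorname{\mathbf{E}}}
\newcommand{\Var}{\operatorname{\mathbf{Var}}}

\begin{document}
\maketitle

\begin{abstract}
We study the greedy two-choice algorithm on $n$ bins when an oblivious adversary inserts and deletes balls, keeping at most $m$ balls present at any time. The \emph{overload} is the amount by which the maximum load exceeds $m/n$. Witness tree arguments from the 1990s bound it by $\Oh(m/n)+\log_2\log n$. Bansal and Kuszmaul (FOCS, 2022) showed that it can be $\Omega(\sqrt m)$ for four bins and $m^{1/4}/\mathrm{poly}(n)$ in general. Its true order in the heavily loaded case has remained open.

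We prove that the worst-case expected overload is $\Theta(\sqrt{mn\log m})$ whenever $m\ge n^{7+\varepsilon}$. The upper bound holds for all $m\ge n$ and for histories of any length. The lower bound shows that, under deletions, the second choice is harmful: the greedy algorithm can have more than $n$ times the overload of placing each ball in a single random bin. In terms of the average load, the overload can be as large as $(m/n)^{2/3-o(1)}$.

The upper bound uses a witness tree whose nodes are sets of bins. The lower bound turns random fluctuations into a long run of maximally biased insertions, and then replays this run many times.
\end{abstract}

\section{Introduction}

Suppose that $m$ balls are allocated one at a time into $n$ bins. If each ball goes to one random bin and $m\ge n\log n$, then the fullest bin exceeds the average by $\Theta(\sqrt{(m/n)\log n})$. In the \emph{greedy} algorithm of Azar, Broder, Karlin and Upfal~\cite{ABKU}, each ball samples two bins and joins the less loaded one. They proved that for $m=n$ the maximum load drops to $\log_2\log n+\Oh(1)$. Berenbrink, Czumaj, Steger and V\"ocking~\cite{BCSV} showed that for every $m$ the excess over the average is at most $\log_2\log n+\Oh(1)$, with high probability.

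In most applications balls also leave. The standard worst-case model lets an oblivious adversary fix the insertions and deletions in advance, subject to at most $m$ balls being present at once. The single-choice bound is unaffected, since that algorithm ignores the history. For the greedy algorithm, Cole et al.~\cite{CFM} and V\"ocking~\cite{V} used witness trees to bound the overload by $\Oh(m/n)+\log_2\log n$. This is sharp when $m=n$, but says little when $m\gg n$.

It was long believed that the term $\Oh(m/n)$ was only an artefact of the method. Bansal and Kuszmaul~\cite{BK} showed that some growth with $m$ is real. For four bins they constructed a sequence of operations which gives overload $\Omega(\sqrt m)$ with constant probability, the same order as for a single choice. For general $n$ they obtained the lower bound $m^{1/4}/\mathrm{poly}(n)$. They also designed a different two-choice rule with overload $\Oh(\log m)$. Further work has considered random deletions~\cite{BFKN}, other allocation rules~\cite{Tiny}, and algorithms which may move balls~\cite{BKSS}.

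These results leave the behaviour of the greedy algorithm itself undetermined. Even for four bins, the known bounds allow any overload between order $\sqrt m$ and order $m$. In particular, they do not say whether two greedy choices can be asymptotically worse than one. We determine the overload up to a constant factor when $m$ is at least a fixed power of $n$.

\subsection{Our Results}

The set of bins is $[n]=\{1,\dots,n\}$, and logarithms are natural unless a base is shown.

\begin{definition}[Script]
A \emph{script} is a finite sequence of operations. Each operation inserts a new ball or deletes a specified ball which is present. The script is \emph{$m$-bounded} if, starting from empty bins, at most $m$ balls are ever present at once.
\end{definition}

\begin{definition}[Greedy Allocation]
Each ball has two \emph{choices}, which are uniformly random bins. All choices are independent. When inserted, a ball is placed in its less loaded choice, and in its first choice if the loads are equal. Let $x_t(u)$ be the load of bin $u$ after $t$ operations. The \emph{overload} at time $t$ is $\max_u x_t(u)-m/n$.
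\end{definition}

\begin{theorem}\label{thm:upper}
Let $m\ge n\ge2$, let $\delta\in(0,1)$ and put $L=\log(2mn/\delta)$. For every $m$-bounded script and every fixed time, with probability at least $1-\delta$ the overload is at most
\[
2\sqrt{mnL}+3nL .
\]
\end{theorem}

The length of the script does not appear in this bound. Our main result is a matching lower bound.

\begin{theorem}\label{thm:lower}
For every $\varepsilon\in(0,1]$ there exist $c>0$ and $m_0$ such that the following holds for all $n\ge2$ and $m\ge\max\{m_0,n^{7+\varepsilon}\}$. There is an $m$-bounded script of length $m^{\Oh(1)}$ which ends with $m$ balls present and whose final overload is at least $c\sqrt{mn\log m}$ with probability at least $0.9$.
\end{theorem}

\begin{corollary}\label{cor:main}
Fix $\varepsilon>0$. For $n\ge2$ and $m\ge n^{7+\varepsilon}$, as $m\to\infty$, the supremum over $m$-bounded scripts of the expected final overload is $\Theta(\sqrt{mn\log m})$.
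\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{thm:lower}, since the overload is nonnegative when $m$ balls are present. For the upper bound take $\delta=1/m$ in Theorem~\ref{thm:upper}, and note that the overload never exceeds $m$.
\end{proof}

\begin{remark}
In this range the greedy algorithm is worse than a single choice by a factor of order $n\sqrt{\log m/\log n}$. For fixed $n$ its overload is $\Theta(\sqrt{m\log m})$. Taking $m=n^{7+\varepsilon}$ with $\varepsilon\to0$ gives overload $(m/n)^{2/3-o(1)}$.

We do not determine the overload for $m<n^{7+\varepsilon}$. There, Theorem~\ref{thm:upper} still improves on~\cite{CFM,V} when $m\gg n^3\log n$, but we have no matching lower bound. Also, our choices are independent, as in~\cite{ABKU}, whereas the two choices in~\cite{BK} are distinct. The proof of Theorem~\ref{thm:upper} covers distinct choices too, after replacing $\phi(A)$ below by $\binom{|A|}2/\binom n2$. We prove Theorem~\ref{thm:lower} for independent choices.
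\end{remark}

\noindent\underline{Proof Technique:}\ The witness trees of~\cite{CFM,V} explain a high ball by the balls below it, and they lose a constant factor of the whole load. Our tree explains an overloaded \emph{set} of bins $A$. The last ball which entered $A$ although it had a choice outside $A$ yields two sets, of sizes $|A|-1$ and $|A|+1$, which were on average as overloaded at an earlier time. A random branch of the tree therefore performs a simple random walk on set sizes, and it ends after at most $n-1$ steps in expectation.

The lower bound starts from an observation of Bansal and Kuszmaul~\cite{BK}: a biased batch of insertions can later be deleted to create a new imbalance. We first amplify this effect. Deleting a constant number of independently oriented biased batches lets us create a biased batch of twice the size. Repeating this gives a run of $\Omega(m)$ insertions during which most bins never change rank. We then delete this run and replay it many times. In each replay, noise of order $\sqrt{m/n}$ may bring two neighbouring bins together, after which the upper bins receive more than their rank would give them. The adversary keeps only the last few balls of each replay. These small gains are never lost, and they accumulate until $\Omega(n)$ pairs of neighbouring bins are about $\sqrt{(m/n)\log m}$ apart.

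\section{An Upper Bound for the Overload}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. Fix an $m$-bounded script and a time $t_0$. Let $P_t$ be the set of balls present after $t$ operations; this set is not random. For $A\subseteq[n]$, put $x_t(A)=\sum_{u\in A}x_t(u)$ and $\phi(A)=(|A|/n)^2$. Write $b\subseteq A$ if both choices of ball $b$ lie in $A$, which has probability $\phi(A)$. Define
\[
\eta_t(A)=\sum_{b\in P_t}\big(\I[b\subseteq A]-\phi(A)\big).
\]

\begin{definition}[Trail]
A \emph{trail} of length $\ell\ge0$ is a sequence $(t_0,A_0),\dots,(t_\ell,A_\ell)$ with $|A_0|=1$ such that, for $i=1,\dots,\ell$, operation $t_i+1$ inserts a ball of $P_{t_{i-1}}$, and $A_i$ is obtained from $A_{i-1}$ by adding or removing one bin. With $A_{-1}=\emptyset$, the \emph{weight} of the trail is
\[
\sum_{i=0}^{\ell}\big(\eta_{t_i}(A_i)-\eta_{t_i}(A_{i-1})\big).
\]
\end{definition}

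\begin{lemma}\label{lem:trail}
With probability at least $1-\delta$, for all $\ell\ge0$, every trail of length $\ell$ has weight at most $(\ell+1)\big(2\sqrt{mL/n}+2L\big)$.
\end{lemma}

\begin{proof}
Fix a trail. Its weight is $\sum_b(f_b-\Ex f_b)$, where
\[
f_b=\sum_{i:\,b\in P_{t_i}}\big(\I[b\subseteq A_i]-\I[b\subseteq A_{i-1}]\big).
\]
The variables $f_b$ are independent. The times $t_i$ decrease and each ball is present during one interval of time, so the indices in this sum form an interval, say of size $j_b$. Hence the sum telescopes to the difference of two indicators, for two sets which differ in at most $j_b$ bins. It follows that $|f_b|\le1$ and $\Ex f_b^2\le 2j_b/n$. Also $\sum_bj_b\le(\ell+1)m$.

Bernstein's inequality~\cite{BLM} states that a sum of independent centred variables, bounded in absolute value by $2$ and with total variance at most $v$, exceeds $\sqrt{2vy}+2y$ with probability at most $e^{-y}$. Take $v=2(\ell+1)m/n$ and $y=(\ell+1)L$. There are at most $(mn)^{\ell+1}$ trails of length $\ell$, so the total failure probability is at most $\sum_{\ell\ge0}(\delta/2)^{\ell+1}\le\delta$.
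\end{proof}

\paragraph*{Construction of the Witness Tree.}
Say that a ball \emph{crosses} $A$ if it was placed in $A$ and its other choice lies outside $A$. Let $\Psi_t(A)$ be the number of balls in $P_t$ which cross $A$. The nodes of the tree are pairs $(t,A)$, and the root is $(t_0,\{u_0\})$, where $u_0$ is a fullest bin at time $t_0$.

If $\Psi_t(A)=0$ then $(t,A)$ is a leaf. This includes the cases $A=\emptyset$ and $A=[n]$. Otherwise, take the most recently inserted ball of $P_t$ which crosses $A$. Suppose that it was inserted by operation $t'+1$, was placed in $u\in A$, and had other choice $v\notin A$. The children of $(t,A)$ are $(t',A\setminus\{u\})$ and $(t',A\cup\{v\})$. We have
\begin{equation}\label{eq:child}
x_{t'}(u)\le x_{t'}(v)\qquad\text{and}\qquad\Psi_t(A)\le\Psi_{t'}(A)+1,
\end{equation}
the latter because all other balls of $P_t$ crossing $A$ belong to $P_{t'}$. The tree is finite, and each path from the root is a trail.

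\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Define
\begin{align*}
H_t(A)&=\Psi_t(A)-m\big(|A|/n-\phi(A)\big),\\
W_t(A)&=H_t(A)+\eta_t(A)=x_t(A)+(m-|P_t|)\,\phi(A)-m|A|/n .
\end{align*}
The overload is at most $W_{t_0}(\{u_0\})$, and $H_t(A)\le0$ at every leaf.

Consider an internal node $(t,A)$ with children $(t',A')$ and $(t',A'')$. By (\ref{eq:child}), and since $\phi$ is a convex function of $|A|$, we have $2W_{t'}(A)\le W_{t'}(A')+W_{t'}(A'')$. Using (\ref{eq:child}) again,
\[
H_t(A)\le1+H_{t'}(A)\le\frac12\sum_{B\in\{A',A''\}}\Big(1+H_{t'}(B)+\eta_{t'}(B)-\eta_{t'}(A)\Big).
\]

Now fix an outcome for which the conclusion of Lemma~\ref{lem:trail} holds. Walk from the root to a leaf, choosing each child by a fair coin, and let $\ell$ be the number of steps. Iterating the last inequality shows that $W_{t_0}(\{u_0\})$ is at most the expected value, over the coins, of $\ell$ plus the weight of the trail followed. The size of the current set performs a simple random walk from $1$, which stops no later than its first visit to $\{0,n\}$. Therefore $\Ex[\ell+1]\le n$, and the overload is at most $n\big(1+2\sqrt{mL/n}+2L\big)\le2\sqrt{mnL}+3nL$.
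\end{proof}

\section{A Lower Bound for the Overload}\label{sec:lower}

For the rest of the paper, $\varepsilon\in(0,1]$ is fixed, $m\ge n^{7+\varepsilon}$ and $m\to\infty$. All estimates are uniform in $n\ge2$. Put
\[
\lambda=\log^2m,\qquad r=\lceil n^3\lambda^2\rceil .
\]
An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $m^{-\omega(1)}$. We write $\phi(k)=(k/n)^2$.

A \emph{run} is a block of consecutive insertions. The \emph{range} of a configuration is its maximum load minus its minimum load, and the configuration is \emph{balanced} if the range is at most $\lambda$. A bin is \emph{isolated} in a run if its load never equals that of another bin during the run, including at the start and the end. An isolated bin keeps its rank. Note that if at least $n/2$ bins are isolated then at least two are. Given a numbering of the bins, \emph{cut} $k\in[n-1]$ is \emph{open} when every bin in $[k]$ is strictly fuller than every bin outside $[k]$.

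The \emph{forecast} $q_b$ of a ball $b$ is the conditional distribution of its bin, given the past. If $x$ is the load vector when $b$ arrives, then
\begin{equation}\label{eq:q}
q_b(u)=\frac{|\{w:x(w)>x(u)\}|+|\{w:x(w)\ge x(u)\}|}{n^2}.
\end{equation}
Thus $q_b(u)\le2/n$, and $q_b(u)\le q_b(v)-2/n^2$ whenever $x(u)>x(v)$. Moreover $q_b(A)\ge\phi(A)$ for every $A$, and $q_b([k])=\phi(k)$ when cut $k$ is open.

The following standard facts are proved in Section~\ref{sec:runs}.

\begin{proposition}\label{pro:runs}
From any starting configuration, each of the following holds w.o.p. All runs below have length at most $m$.
\begin{enumerate}
\item[(a)] For a fixed set $B$ of $t\le m$ balls of a script, and every bin $u$, the number of balls of $B$ placed in $u$ differs from $\sum_{b\in B}q_b(u)$ by at most $\sqrt{t\lambda/n}+\lambda$.
\item[(b)] For all bins $u,v$ and all times $t\le t'$ in a run, the difference $d=x(u)-x(v)$ satisfies $d(t')\le\max\{d(t),0\}+2n\lambda$.
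\item[(c)] A run which starts with range at most $\rho$, and has length at least $2n\rho$, ends balanced.
\item[(d)] In a run of length $r$ which starts balanced, any two bins have equal loads at some time.
\end{enumerate}
\end{proposition}

For $t\ge r$, the error in (a) is at most $2(t/n^2)/\sqrt\lambda=o(t/n^2)$. We use this repeatedly.

The next lemma supplies the long biased run. Its proof is given in Section~\ref{sec:amp}.

\begin{lemma}[Key Lemma]\label{lem:key}
There are an absolute constant $c_0>0$ and an $m$-bounded script of length $m^{\Oh(1)}$ with the following properties. The script contains a run $Z$ of $s\ge c_0m$ balls. It ends with exactly $m$ balls present, including all balls of $Z$. With probability at least $0.97$, it ends balanced and at least $n/2$ bins are isolated in $Z$.
\end{lemma}

\paragraph*{Construction of the Script.}
Put
\[
\kappa=\frac{\varepsilon}{50},\qquad J=\Big\lfloor\frac{m^{1-\kappa}}{r}\Big\rfloor,\qquad
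\gamma=\frac14\sqrt{\frac{\kappa s\log m}{n}},\qquad S=\frac{n\gamma}{256}.
\]
Observe that $S=\Theta(\sqrt{mn\log m})$. Execute the script of Lemma~\ref{lem:key} and delete $Z$. Then perform $J$ \emph{rounds}. If a round starts with $m-D$ balls present, it inserts $D-r$ \emph{temporary} balls, then inserts $r$ \emph{kept} balls, and then deletes the temporary balls. After the last round, insert balls until $m$ are present. This script is $m$-bounded and has length $m^{\Oh(1)}$. Since $Jr=o(s)$, every round has $D-r\ge s/2$.

\medskip
Condition on an outcome of the first part which satisfies the conclusion of Lemma~\ref{lem:key}, and Proposition~\ref{pro:runs}(a) for $B=Z$. For the analysis only, number the bins in nonincreasing order of their loads at the start of $Z$. Call a cut \emph{tight} if it was open throughout $Z$. If bin $k+1$ was isolated in $Z$, then cuts $k$ and $k+1$ are tight whenever they lie in $[n-1]$.

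Between rounds, let $y$ be the load vector and $m-D$ the number of balls. For $0\le k\le n$ define
\[
V(k)=y([k])+D\phi(k)-\frac{mk}{n},\qquad
F(k)=\sum_{b\text{ kept so far}}\big(q_b([k])-\phi(k)\big).
\]
Then $V(0)=V(n)=0$, and $F(k)$ never decreases. Let $V_0$ be the value of $V$ before the first round. We deleted $Z$ from a balanced configuration of $m$ balls, and $q_b([k])=\phi(k)$ for $b\in Z$ when $k$ is tight. Hence
\begin{equation}\label{eq:V0}
V_0(k)\ge-2k\sqrt{m\lambda/n}\qquad\text{for every tight cut }k.
\end{equation}
Each round changes $V(k)$ by the number of its kept balls placed in $[k]$, minus $r\phi(k)$. There are at most $m^{1-\kappa}$ kept balls in total. So, by Proposition~\ref{pro:runs}(a), w.o.p.\ after every round and for all $k$,
\begin{equation}\label{eq:VF}
|V(k)-V_0(k)-F(k)|\le k\sqrt{m/n}.
\end{equation}

For a function $f$ on $\{0,\dots,n\}$ and $i<k<l$, put
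\[
\Lambda_{ikl}f=\frac{f(k)-f(i)}{k-i}-\frac{f(l)-f(k)}{l-k}.
\]

\begin{definition}[Exposed Cut]
At the start of a round, cut $k$ is \emph{exposed} if $\Lambda_{ikl}V\le0$ for some $i<k<l$, or if $k\ge n/16$ and $\Lambda_{ikl}V\le\gamma$ for some $i<k$ and $l=k+1$.
\end{definition}

\begin{lemma}\label{lem:gain}
Given the past, if cut $k$ is exposed at the start of a round, then with probability at least $m^{-\kappa}/2$ the round increases $F(k)$ by at least $r/(2n^2)$.
\end{lemma}

\begin{proof}
We first show that, with probability at least $m^{-\kappa}$, cut $k$ does not stay open throughout the run of temporary balls. Take $i$ and $l$ as in the definition and write $\Lambda=\Lambda_{ikl}$. For a temporary ball $b$, let $w_b$ be the larger index of its two choices, and put
\[
Y_b=\frac{\I[k<w_b\le l]}{l-k}-\frac{\I[i<w_b\le k]}{k-i}.
\]
These variables are independent and identically distributed, with $|Y_b|\le1$. Since $\Prob[w_b\le j]=\phi(j)$, we find
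\[
\Ex Y_b=-\Lambda\phi=\frac{l-i}{n^2}\le\frac1n,\qquad
\Ex Y_b^2=\frac{l+k}{(l-k)n^2}+\frac{k+i}{(k-i)n^2}.
\]
Therefore $\Var Y_b\ge(l+k)/\big((l-k)n^2\big)$.

Suppose that cut $k$ stays open, and let $x$ be the load vector after the temporary balls. For every $j$ we have $x([j])\ge y([j])+|\{b:w_b\le j\}|$, with equality for $j=k$. As the cut is open at the end, $\Lambda$ applied to $j\mapsto x([j])$ is positive. The coefficients of $\Lambda$ at $i$ and $l$ are negative, so $0<\Lambda V+D\Ex Y_b-\sum_bY_b$. There are $D-r$ temporary balls, and hence
\begin{equation}\label{eq:open}
\sum_b(Y_b-\Ex Y_b)<\Lambda V+r/n .
\end{equation}

Let $\Sigma$ be the standard deviation of the left side. Always $\Sigma\ge\sqrt{s/2}/n\ge r/n$. If $l=k+1$ and $k\ge n/16$, then also $\Sigma\ge\frac14\sqrt{s/n}$. So in both cases of the definition, the right side of (\ref{eq:open}) is at most $(\sqrt{\kappa\log m}+1)\Sigma$. By the Berry--Esseen theorem~\cite{Petrov}, the distribution function of the left side divided by $\Sigma$ is within $\Oh(1/\Sigma)=\Oh(m^{-5/14})$ of the standard normal one. Thus (\ref{eq:open}) fails with probability at least
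\[
m^{-\kappa/2-o(1)}-\Oh(m^{-5/14})\ge m^{-\kappa}.
\]

Now suppose that the cut does not stay open. Then there are bins $u\le k<v$ such that $d=x(u)-x(v)$ is nonpositive at some time before the kept balls arrive. Assume that Proposition~\ref{pro:runs}(a),(b) hold for this round, as they do w.o.p. By (b), we have $d\le2n\lambda$ when the kept balls begin. Applying (b) to $-d$ shows that $d$ then falls by at most $4n\lambda=o(r/n^2)$ during the kept balls. By (a), summing over the kept balls of this round,
\[
\sum_b\big(q_b(u)-q_b(v)\big)\ge-o(r/n^2).
\]
Adding the inequalities $q_b([k]\setminus\{u\})\ge\phi(k-1)$ and $q_b([k]\cup\{v\})\ge\phi(k+1)$ gives
\[
2\big(q_b([k])-\phi(k)\big)\ge q_b(u)-q_b(v)+2/n^2 .
\]
So $F(k)$ increases by at least $(1-o(1))r/n^2$.
\end{proof}

\begin{lemma}\label{lem:exposed}
If $V(k)<Sk$ for all $k\in[n]$, then at least $n/32$ tight cuts are exposed.
\end{lemma}

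\begin{proof}
Consider the least concave majorant of $V$. Its \emph{corners} are $0$, $n$ and the integers at which its slope strictly decreases. Let $\Delta_k$ be the decrease in slope at an interior corner $k$. Every cut which is not a corner is exposed, by taking $i$ and $l$ to be the neighbouring corners. Since $V(0)=V(n)=0$, the initial slope equals $\sum_k(1-k/n)\Delta_k$, and by assumption it is less than $S$. Hence at most $16S/\gamma=n/16$ corners $k\le15n/16$ have $\Delta_k>\gamma$.

At least $\max\{2,n/2\}$ bins were isolated in $Z$, so there are at least $n/4$ cuts $k$ for which bin $k+1$ was isolated. At least $n/8$ of them lie in $[n/16,15n/16]$. After discarding the corners with $\Delta_k>\gamma$, at least $n/16$ remain. Let $k$ be one of these. If $k$ or $k+1$ is not a corner, then it is a tight exposed cut. If both are corners, then $k$ is exposed, taking $i$ to be the preceding corner and $l=k+1$. Each cut is obtained at most twice in this way.
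\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\Phi$ be the sum of $F(k)$ over the tight cuts, and put $G=4n^2\sqrt{mn\lambda}$. Let $\tau$ be the least number of rounds after which $\Phi>G$ or $V(k)\ge Sk$ for some $k\in[n]$. Put $\tau=J$ if this does not happen within $J$ rounds. By Lemmas~\ref{lem:gain} and~\ref{lem:exposed}, each of the first $\tau$ rounds increases $\Phi$ in conditional expectation by at least
\[
\mu=\frac n{32}\cdot\frac{m^{-\kappa}}2\cdot\frac r{2n^2}.
\]
No round increases $\Phi$ by more than $nr\le G$. Therefore $\mu\Ex\tau\le2G$, and
\[
\Prob[\tau=J]\le\frac{2G}{\mu J}=\Oh\big(n^{7/2}m^{2\kappa-1/2}\sqrt\lambda\big)=o(1),
\]
since $n^{7/2}\le m^{1/2-\varepsilon/16}$ and $2\kappa=\varepsilon/25$.

Suppose that $\tau<J$ and that (\ref{eq:VF}) holds. If $\Phi>G$ after round $\tau$, then some tight cut has $F(k)>4k\sqrt{mn\lambda}$, and so $V(k)\ge Sk$ by (\ref{eq:V0}) and (\ref{eq:VF}). Thus in either case $V(k)\ge Sk$ for some $k\in[n]$ after round $\tau$. As $F(k)$ never decreases, (\ref{eq:VF}) gives
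\[
V(k)\ge k\big(S-2\sqrt{m/n}\big)
\]
after the last round.

Finally, the script inserts $D$ balls. The number of them with both choices in $[k]$ has mean $D\phi(k)$ and standard deviation at most $k\sqrt m/n=o(kS)$. By Chebyshev's inequality, with probability $1-o(1)$ the average final load on $[k]$ is at least $m/n+S/2$. Taking the conditioning into account, the overload is at least $S/2$ with probability at least $0.97-o(1)$.
\end{proof}

\section{Appearance of a Long Biased Run}\label{sec:amp}

In this section we prove Lemma~\ref{lem:key}. We first show that well-separated bins stay apart.

\begin{lemma}\label{lem:gaps}
Let $r\le s\le m$ and $g=s/n^2$. Call a bin \emph{crowded} if its load differs by less than $40g$ from the load of some other bin. If a run of length $s$ starts with $K$ crowded bins, then w.o.p.\ all but at most $8K$ bins are isolated in the run.
\end{lemma}

\begin{proof}
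Number the bins so that initially $x(1)\ge\dots\ge x(n)$. Call cut $k$ \emph{narrow} if $x(k)-x(k+1)<40g$. There are at most $K$ narrow cuts. Call a cut \emph{unsafe} if it lies in an interval of cuts of which more than half are narrow, and \emph{safe} otherwise. A minimal subfamily of these intervals with the same union covers each cut at most twice. So at most $4K$ cuts are unsafe.

A bin is isolated if its adjacent cuts stay open. It therefore suffices to show that every safe cut $k$ stays open. We assume that Proposition~\ref{pro:runs}(a) holds for all time intervals of the run.

Initially $x(i)-x(j)\ge20g(j-i)$ whenever $i\le k<j$. Introduce a barrier which starts at $(x(k)+x(k+1))/2$ and rises by $2k/n^2$ at each insertion. Give bins $k+1-\ell$ and $k+\ell$ the \emph{index} $\ell$, for $\ell\ge1$. The \emph{clearance} of a bin is its load minus the barrier if it belongs to $[k]$, and the barrier minus its load otherwise. A bin of index $\ell$ starts with clearance at least $10g\ell$. We claim that its clearance always exceeds $5g\ell$, which implies that the cut stays open.

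Suppose that the claim first fails for a bin $w$ of index $\ell$. Consider the period since its clearance was last at least $10g\ell$. After the first step of this period and before the failure, every bin on the same side as $w$ with clearance at most that of $w$ has index less than $2\ell$. By (\ref{eq:q}), during this time
\[
q_b(w)\le\frac{2k+4\ell}{n^2}\ \text{ if }w>k,\qquad
q_b(w)\ge\frac{2k-4\ell}{n^2}\ \text{ if }w\le k.
\]
Hence the clearance of $w$ falls by at most $1+4\ell s/n^2+o(g)<5g\ell$ over the period, a contradiction.
\end{proof}

Let $R$ be a large absolute constant, to be chosen below, and put $M=\lceil n^5\lambda^5\rceil=o(m)$. In this section scripts may use random coins which are independent of the choices of the balls.

\begin{definition}[Generator]
An \emph{$s$-generator} is a script which deletes only balls that it has inserted, and which has four stages:
\begin{enumerate}
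\item a sequence of operations called the \emph{preparation};
\item a run $Z$ of $s$ balls;
\item deletion of all remaining balls of the preparation;
\item a run of $8s$ balls.
\end{enumerate}
We require that at most $M+11Rs$ of its balls are ever present at once. We also require that, from any balanced start, the expected number of bins which are not isolated in $Z$ is at most $n/100$.
\end{definition}

Suppose that $r\le s\le m/8$, put $g=s/n^2$, and let $z(u)$ be the number of balls of $Z$ placed in $u$. The \emph{record} of the generator is the vector $z$ together with the set of bins isolated in $Z$. An isolated bin of rank $j$ has forecast $(2j-1)/n^2$ throughout $Z$. So, by Proposition~\ref{pro:runs}(a), w.o.p.\ the record is \emph{regular}, meaning that
\begin{equation}\label{eq:regular}
0\le z(u)\le3ng\ \text{ for all }u,\qquad
|z(u)-z(v)|\ge g\ \text{ for distinct isolated }u,v.
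\end{equation}
If the generator starts balanced and its record is regular, then the range after stage~3 is at most $\lambda+3s/n\le4s/n$. By Proposition~\ref{pro:runs}(c), a generator which starts balanced therefore ends balanced w.o.p. This does not depend on what happens in the preparation, so these failure probabilities do not accumulate in the recursion below.

\begin{lemma}\label{lem:base}
There is an $r$-generator.
\end{lemma}

\begin{proof}
The preparation inserts $M$ balls and then deletes each of them independently with probability $1/2$. By Proposition~\ref{pro:runs}(c), w.o.p.\ each bin receives at least $M/(2n)$ of these balls. Given their positions, the loads after the deletions are independent shifted binomial variables. Each takes any given value with probability $\Oh(\sqrt{n/M})$. Hence a given bin is crowded with probability
\[
\Oh\Big(n\cdot\frac r{n^2}\cdot\sqrt{n/M}\Big)=\Oh(\lambda^{-1/2})=o(1).
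\]
Now apply Lemma~\ref{lem:gaps}. The bound on the number of balls is immediate.
\end{proof}

For the recursive step we use the Kolmogorov--Rogozin inequality~\cite{Rogozin}. Write $Q(X,a)=\sup_y\Prob[y\le X\le y+a]$. There is an absolute constant $C$ such that, for independent real random variables $X_j$ and any $a>0$,
\begin{equation}\label{eq:KR}
Q\Big(\sum_jX_j,\,a\Big)\le C\Big(\sum_j\big(1-Q(X_j,a)\big)\Big)^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:double}
The constant $R$ can be chosen so that the following holds. If $r\le s\le m/(44R)$ and there is an $s$-generator, then there is a $2s$-generator, whose length is at most $R$ times that of the $s$-generator plus $\Oh(Rs)$.
\end{lemma}

\begin{proof}
The preparation executes $R$ copies of the $s$-generator. Before the first copy, between consecutive copies and after the last copy, it inserts a run of $r$ balls, which we call a \emph{pause}. It then deletes the marked runs $Z_1,\dots,Z_R$ of the copies. Each completed copy leaves $9s$ balls, so at most
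\[
(M+11Rs)+9Rs+(R+1)r\le M+22Rs
\]
balls of the new generator are present at once. The bound on the length is clear.

Start from a balanced configuration. W.o.p.\ every pause and every copy starts and ends balanced. Put $g=s/n^2$, let $(z_i,I_i)$ be the record of copy $i$, and let $z=\sum_iz_i$. Call two distinct bins \emph{close} if $|z(u)-z(v)|\le81g$. Since $\lambda\le g$, w.o.p.\ every bin which is crowded for the new run of length $2s$ is close to another bin. By Lemma~\ref{lem:gaps}, it suffices to show that the expected number of bins which are close to another bin is at most $n/1000$. We do this in three steps. Implicit constants are independent of $R$.

\emph{Step 1: the records may be relabelled independently.} Fix $i$ and two bins $u,v$. By Proposition~\ref{pro:runs}(d), w.o.p.\ these bins have equal loads at some time in the pause before copy $i$, and at some time in the pause after it. Let $t$ and $t'$ be the first such times in these two pauses. Interchange $u$ and $v$ in the choices of all balls inserted between $t$ and $t'$.

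The only balls deleted between $t$ and $t'$ were also inserted between these times. So the effect is to interchange the loads of $u$ and $v$ throughout $[t,t']$. The times $t$ and $t'$ are unchanged, and so is the load vector at time $t'$. Later copies delete only their own balls, so their records are unchanged. We have thus defined a measure-preserving involution, on an event of overwhelming probability, which applies the transposition $(u\,v)$ to record $i$ and fixes the other records.

Any $R$-tuple of permutations of $[n]$ is a product of at most $Rn$ such transpositions. Hence, up to total variation distance $m^{-\omega(1)}$, the joint law of the records is unchanged if we relabel each record by an independent uniformly random permutation.

\emph{Step 2: most records have many isolated bins.} Let $\beta_i=1-|I_i|/n$. Given the past, if copy $i$ starts balanced then $\beta_i$ has expectation at most $1/100$. Chebyshev's inequality for martingales shows that $\sum_i\beta_i\le R/8$ with probability $1-\Oh(1/R)-o(1)$. Fix regular records satisfying this inequality. From now on, the only randomness is in the relabelling.

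At least $3R/4$ indices $j$ have $\beta_j\le1/2$. For such a $j$, list the $p\ge\max\{2,n/2\}$ isolated bins in order of their values under $z_j$. At least $\binom{\lfloor p/2\rfloor+1}2\ge p^2/9$ unordered pairs are at least $p/2$ places apart in the list. By (\ref{eq:regular}), the values of such a pair differ by at least $ng/4$.

Now fix distinct bins $u,v$ and put $d_j=z_j(u)-z_j(v)$. These variables are independent and symmetric, and $|d_j|\le3ng$. When $\beta_j\le1/2$ we have $\Prob[|d_j|\ge ng/4]\ge1/18$, and therefore $Q(d_j,ng/4)\le35/36$. By (\ref{eq:KR}), for every $i$,
\begin{equation}\label{eq:coarse}
\Prob\Big[\,\Big|\sum_{j\ne i}d_j\Big|\le44ng\Big]=\Oh(R^{-1/2}).
\end{equation}

\emph{Step 3: few bins are close to another bin.} If $u$ and $v$ are close then the event in (\ref{eq:coarse}) holds, since $3ng+81g\le44ng$. Condition on the relabellings of all records other than $i$, and on the entry of record $i$ which is assigned to $u$. Closeness then confines $z_i(v)$ to an interval of length $162g$. By (\ref{eq:regular}), this interval contains at most $163$ isolated entries. Therefore
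\[
\Prob[v\in I_i\text{ and $u,v$ are close}]\le\frac{163}{n-1}\cdot\Oh(R^{-1/2}).
\]
By Chebyshev's inequality, with probability $1-\Oh(1/R)$ the bin $v$ belongs to at least half of the sets $I_i$. It follows that
\[
\Prob[v\text{ is close to another bin}]
\le\Oh(1/R)+\frac2R\sum_{i=1}^R\sum_{u\ne v}\Prob[v\in I_i\text{ and $u,v$ are close}]
=\Oh(R^{-1/2}).
\]
Including the exceptional events from Steps 1 and 2, the expected number of bins close to another bin is $n\big(\Oh(R^{-1/2})+o(1)\big)$. This is at most $n/1000$ when $R$ is a sufficiently large absolute constant.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
By Lemmas~\ref{lem:base} and~\ref{lem:double}, there is an $s$-generator for some $s=2^jr$ with $m/(44R)<s\le m/(22R)$. It has length $R^{\Oh(\log m)}=m^{\Oh(1)}$, and it uses at most $M+m/2\le m$ balls at once. Execute it from empty bins, and then insert balls until $m$ are present. By Proposition~\ref{pro:runs}(c), w.o.p.\ the final configuration is balanced. By Markov's inequality, with probability at least $0.98$ at least $n/2$ bins are isolated in $Z$. Finally, fix a value of the coins for which both events hold with probability at least $0.97$.
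\end{proof}

\section{Proof of Proposition~\ref{pro:runs}}\label{sec:runs}

\begin{proof}
(a) The difference in question is a martingale with increments bounded by $1$ and total conditional variance at most $v=2t/n$. By Freedman's inequality~\cite{Freedman}, its absolute value exceeds $a$ with probability at most $2\exp(-a^2/(2v+2a/3))$. For $a=\sqrt{t\lambda/n}+\lambda$ this is at most $2e^{-\lambda/5}=m^{-\omega(1)}$.

(b) Assume that (a) holds for all time intervals of the run. Over any $j$ consecutive insertions which arrive while $d>0$, the difference $d$ increases by at most
\begin{equation}\label{eq:drift}
-\frac{2j}{n^2}+2\sqrt{\frac{j\lambda}n}+2\lambda\le\frac{n\lambda}2+2\lambda .
\end{equation}
Apply this from one step after the last time in $[t,t']$ at which $d\le\max\{d(t),0\}$. This gives (b), since $1+n\lambda/2+2\lambda\le2n\lambda$.

(d) If two bins never have equal loads, then we may assume that their difference $d$ is always positive. Initially $d\le\lambda$, and the left side of (\ref{eq:drift}) is less than $-\lambda$ when $j=r$. This is a contradiction.

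(c) We use a variant of the exponential potential of Peres, Talwar and Wieder~\cite{PTW}. Let $\alpha=1/16$, and define
\[
\Gamma^\pm=\sum_ue^{\pm\alpha x(u)},\qquad f^\pm(u)=\frac{e^{\pm\alpha x(u)}}{\Gamma^\pm},\qquad\Gamma=\Gamma^+\Gamma^-.
\]
Placing a ball in bin $u$ multiplies $\Gamma$ by at most
\[
1+\alpha\big(f^+(u)-f^-(u)\big)+\alpha^2\big(f^+(u)+f^-(u)\big).
\]
Number the bins in nonincreasing order of load, and let $h(k)=\sum_{u\le k}(f^+(u)-f^-(u))$. Then $h$ is concave and $h(0)=h(n)=0$. Its maximum satisfies
\[
\max h=1-\sum_u\min\{f^+(u),f^-(u)\}\ge1-\sum_u\sqrt{f^+(u)f^-(u)}=1-n/\sqrt\Gamma .
\]
The next ball $b$ goes to a bin with the same load as its choice of larger index. Summation by parts and concavity give
\[
\sum_uq_b(u)\big(f^+(u)-f^-(u)\big)=-\frac2{n^2}\sum_kh(k)\le-\frac{\max h}n\le-\frac1n+\frac1{\sqrt\Gamma}.
\]
Also $\sum_uq_b(u)(f^+(u)+f^-(u))\le4/n$ and $\sqrt\Gamma\le\Gamma/(4n)+n$. So the conditional expectation of the next value of $\Gamma$ is at most $(1-\alpha/(2n))\Gamma+\alpha n$.

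Initially $\Gamma\le n^2e^{\alpha\rho}$. After at least $2n\rho$ insertions we therefore have $\Ex\Gamma\le3n^2$. If the range exceeds $\lambda$ then $\Gamma\ge e^{\alpha\lambda}$, and so Markov's inequality completes the proof.
\end{proof}

\end{document}
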